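\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{repmain}{Theorem \ref{Main}}
\newtheorem*{repcrit}{Theorem \ref{Crit}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\MG}{\mathcal{M}_\Gamma(\mathbb{R}^n)}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Short Proof of Unboundedness for Symbols\\ Adapted to Large Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For integers $\frac{n+3}{2}\le \dd<n$, Kesler constructed uncountably many
non-degenerate $\dd$-dimensional subspaces $\Gamma\subset\R^n$, each with a
Mikhlin-H\"ormander symbol, supported near $\Gamma$, whose $n$-linear multiplier
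satisfies no $L^p$ estimates. We give a one-page proof of this theorem. The
symbol is an explicit signed sum of unit bumps, and its action on Rudin-Shapiro
polynomials is computed exactly. The proof applies to every non-degenerate
proper subspace of dimension $\dd>\frac{n+1}{2}$. Next, repeating the
construction at many scales, we obtain the same conclusion for
$\dd=\frac{n+1}{2}$. Hence the dimension restriction in the multiplier theorem
of Muscalu, Tao, and Thiele is sharp.
\end{abstract}

\section{Introduction}

C. Muscalu, T. Tao, and C. Thiele study in \cite{MTT} the operators
\[
T_m(f_1,\dots,f_n)(x)=\int_{\R^n} m(\xi)\prod_{j=1}^n \hat f_j(\xi_j)\,
e^{2\pi i x\xi_j}\,d\xi,\qquad f_1,\dots,f_n\in\mathcal S(\R),
\]
whose symbols are allowed to be singular along a subspace $\Gamma\subsetneq\R^n$.
They obtain estimates of H\"older type when the dimension of $\Gamma$ is small
enough. Three definitions are needed to state their result and its converses.

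\begin{definition}
The class $\MG$ of symbols adapted to $\Gamma$ consists of the bounded functions
$m:\R^n\to\R$, smooth off $\Gamma$, such that
$|\partial^\gamma m(\xi)|\le C_\gamma\dist(\xi,\Gamma)^{-|\gamma|}$ for every
multi-index $\gamma$.
\end{definition}

\begin{definition}
Write $\sigma(\xi)=\xi_1+\dots+\xi_n$. We call a subspace $\Gamma$ of dimension
$\dd$ non-degenerate if
$\tilde\Gamma=\{(\xi,-\sigma(\xi)):\xi\in\Gamma\}\subset\R^{n+1}$ is a graph over
any $\dd$ of the $n+1$ coordinates.
\end{definition}

\begin{definition}
We say that $T_m$ satisfies no $L^p$ estimates if, whenever
$p_1,\dots,p_n\in[1,\infty]$ and $\frac1p=\sum_j\frac1{p_j}$, there is no
constant $C$ such that
\begin{equation}\label{est}
\|T_m(f_1,\dots,f_n)\|_p\le C\prod_{j=1}^n\|f_j\|_{p_j}
\qquad\text{for all } f_1,\dots,f_n\in\mathcal S(\R).
\end{equation}
\end{definition}

The positive result includes the following statement.

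\begin{theorem}[{\cite[Theorem 1.1]{MTT}}]\label{Pos}
If $\Gamma$ is non-degenerate, $\dim\Gamma<\frac{n+1}{2}$, and $m\in\MG$, then
\eqref{est} holds whenever $1<p_j<\infty$ and $\frac1p=\sum_j\frac1{p_j}\le1$.
\end{theorem}

In the negative direction, C. Muscalu \cite{Mus} finds, for $n\ge5$ and given
exponents, unbounded multipliers adapted to non-degenerate subspaces of any
codimension below $\sqrt{(n-1)/2}$. R. Kesler lowers the dimension to about $n/2$.
His main theorem, with the support property that his construction provides, is

\begin{theorem}[{\cite[Theorems 7 and 10]{Kes}}]\label{Kesler}
Suppose that $n\ge5$ and $\frac{n+3}{2}\le\dd<n$. There is an explicit uncountable
family of non-degenerate subspaces $\Gamma\subset\R^n$ of dimension $\dd$, each
admitting a symbol $m\in\MG$, supported in $\{\dist(\xi,\Gamma)\lesssim1\}$, such
that $T_m$ satisfies no $L^p$ estimates.
\end{theorem}

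Our main purpose is to give a short proof of Theorem \ref{Kesler}. Apart from its
dimension, we only use that $\Gamma$ is not contained in the hyperplane
$\{\sigma=0\}$. This holds for every non-degenerate subspace of positive dimension.

\begin{theorem}\label{Main}
Let $\Gamma\not\subset\{\sigma=0\}$ be a subspace of $\R^n$ of dimension $\dd$,
where $\frac{n+1}{2}<\dd<n$. Then there is $m\in\MG$, supported in
$\{\dist(\xi,\Gamma)\le 2n\}$, such that $T_m$ satisfies no $L^p$ estimates.
\end{theorem}

Theorem \ref{Kesler} follows on choosing any uncountable family of non-degenerate
subspaces, such as the one in Proposition \ref{Family} below. The case $\dd=n-1$
also contains Kesler's theorem on hyperplanes \cite[Theorem 4]{Kes}, without its
arithmetic hypothesis.

Our second result, which is not needed for Theorem \ref{Kesler}, treats the one
remaining dimension.

\begin{theorem}\label{Crit}
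Let $n\ge3$ be odd. The conclusion of Theorem \ref{Main} also holds for every
subspace $\Gamma\not\subset\{\sigma=0\}$ of dimension $\dd=\frac{n+1}{2}$.
\end{theorem}

Theorems \ref{Pos}, \ref{Main}, and \ref{Crit} together give

\begin{corollary}\label{Sharp}
Let $\Gamma\subsetneq\R^n$ be non-degenerate, and fix exponents as in Theorem
\ref{Pos}. Then \eqref{est} holds for every $m\in\MG$ if and only if
$\dim\Gamma<\frac{n+1}{2}$.
\end{corollary}

\subsection{Open Questions}

Questions 2 and 3 of \cite{Kes} ask for counterexamples in dimension
$\lceil\frac{n+1}{2}\rceil$, first for some non-degenerate subspace and then for a
generic one. Theorems \ref{Main} and \ref{Crit} answer both affirmatively, along
with the half of Question 1 that concerns hyperplane symbols. We do not revisit the
maximal operators and paraproducts of \cite[Theorems 1 and 2]{Kes}, nor the
particular symbols of \cite[Theorems 8 and 9]{Kes}.

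Our symbols oscillate along $\Gamma$, so they say nothing about the multilinear
Hilbert transforms. Indeed, the recent preprint \cite{THT} obtains an
$L^3\times L^3\times L^3\to L^1$ bound for the symbol
$\operatorname{sgn}(\xi_1+2\xi_2+3\xi_3)$, while Theorem \ref{Crit} gives an
unbounded symbol adapted to the same plane. Our method does not address

\begin{question}
Are there a non-degenerate $\Gamma$ and a symbol $m\in\MG$, invariant under
translation by $\Gamma$, such that $T_m$ satisfies no $L^p$ estimates?
\end{question}

\subsection{Method of Proof and Organization}

The proof in \cite{Kes} applies a localized product of two Riesz symbols to
discretized chirps. A logarithmic main term must be separated from several families
of error terms, and Bohr sets are used for irrational subspaces.

We count lattice points instead. A ball of radius comparable to $N$ contains
$N^{\dd}$ lattice points within bounded distance of $\Gamma$, rational or not, and a
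symbol in $\MG$ may take arbitrary signs at these points. We use inputs with
coefficients $\pm1$ and size $N^{1/2}$, and let the symbol cancel their signs.
Each of $N$ output frequencies then receives $N^{\dd-1}$ equal contributions. The
output has size $N^{\dd-1/2}$, while the product of the inputs has size at most
about $N^{n/2}$.

The ingredients have precedents. B\'enyi and Torres \cite{BT} show that a bilinear
symbol with bounded derivatives can give an unbounded operator. Sums of lattice bumps
with random signs attached to the output frequency serve as counterexamples in the
work of Miyachi and Tomita \cite{MT}, Grafakos, He, and Slav\'ikov\'a
\cite[\S3]{GHS}, and Kato, Miyachi, and Tomita \cite{KMT}. In \cite{MT,KMT} the
symbol also cancels the phases of oscillating inputs. Our construction places such
bumps along $\Gamma$ and takes all signs from the polynomials of Shapiro \cite{Sha}
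and Rudin \cite{Rud}, whose self-similarity is what reaches the critical dimension.
There we gain a factor $\sqrt{\log N}$ from $\log N$ scales, as in Kesler's degenerate
bilinear example \cite[Proposition 1]{Kes2}. We also shrink counterexamples and slide
them along $\Gamma$, a device used in \cite{Mus} and credited there to Thiele.

In \S2 we prove Theorem \ref{Main} and deduce Theorem \ref{Kesler}. In \S3 we prove
Theorem \ref{Crit}. The only result quoted in these proofs is Khintchine's
inequality, in \S3.

\subsection{Notation}

We write $e(x)=e^{2\pi ix}$. The letters $K,L,M,N$ denote dyadic integers
$1,2,4,\dots$, and
\[
U_N=\{N,N+1,\dots,2N-1\}^{\dd}.
\]
Constants implicit in $\lesssim$ may depend on $\Gamma$, the exponents, the order of
a derivative, and fixed bump functions, but never on $L,M,N$. We fix
$\phi\in\mathcal S(\R)$ with
\[
\operatorname{supp}\hat\phi\subset[-\tfrac1{10},\tfrac1{10}],\qquad
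|\phi|\ge1\ \text{ on }[0,1].
\]
Any smooth $\hat\phi\ge0$ with this support and integral $2$ will do.

\section{Unboundedness for Subspaces with $\dim\Gamma>\frac n2+\frac12$}

\begin{repmain}
Let $\Gamma\not\subset\{\sigma=0\}$ be a subspace of $\R^n$ of dimension $\dd$,
where $\frac{n+1}{2}<\dd<n$. Then there is $m\in\MG$, supported in
$\{\dist(\xi,\Gamma)\le 2n\}$, such that $T_m$ satisfies no $L^p$ estimates.
\end{repmain}

We need one classical fact \cite{Rud,Sha}, whose proof we include.

\begin{lemma}\label{RS}
There are signs $r_k=\pm1$, $k\in\Z$, such that for every dyadic $N$ the polynomials
\[
F_N(x)=\sum_{N\le k<2N}r_k\,e(kx),\qquad G_N(x)=\sum_{|k|<N}r_k\,e(kx)
\]
are bounded by $4\sqrt N$, and $|F_N|^2\ge N/2$ on a subset of $[0,1]$ of measure at
least $\frac13$.
\end{lemma}

\begin{proof}
Set $P_1=Q_1=1$ and
\begin{equation}\label{rec}
P_{2N}=P_N+e(Nx)Q_N,\qquad Q_{2N}=P_N-e(Nx)Q_N .
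\end{equation}
Then $P_N=\sum_{0\le k<N}r_ke(kx)$ for a single sequence of signs with $r_0=1$, and
the parallelogram law gives $|P_N|^2+|Q_N|^2=2N$. Put $r_{-k}=r_k$. The upper bounds
follow from $F_N=e(Nx)Q_N$ and $G_N=2\operatorname{Re}P_N-1$. The last claim holds
because $|F_N|^2$ is at most $2N$ and has mean $N$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
\textbf{Part 1: The Lattice Points.}
The coordinates span the dual of $\Gamma$, and $\sigma$ is a non-zero element of this
dual. After permuting the variables, we may therefore assume that
$\xi\mapsto(\xi_1,\dots,\xi_{\dd-1},\sigma(\xi))$ is an isomorphism from $\Gamma$
onto $\R^{\dd}$. Let $A$ be its inverse. For $u\in\Z^{\dd}$, define $k(u)\in\Z^n$ by
rounding down the first $n-1$ coordinates of $Au$ and adjusting the last one to
preserve the sum. Then
\begin{equation}\label{pts}
k_j(u)=u_j\quad(1\le j<\dd),\qquad \sigma(k(u))=u_{\dd},\qquad |k(u)-Au|\le n .
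\end{equation}
In particular, $u\mapsto k(u)$ is injective, and there is a dyadic constant $K$ such
that $|k(u)|<KN$ for all $N$ and all $u\in U_N$.

\medskip\noindent
\textbf{Part 2: The Symbol.}
Choose a real $\Phi\in C_c^\infty((-\frac12,\frac12)^n)$ equal to $1$ on
$[-\frac1{10},\frac1{10}]^n$, and set
\[
m(\xi)=\sum_{M\text{ dyadic}}\ \sum_{u\in U_M}
r_{u_{\dd}}\,r_{k_1(u)}\cdots r_{k_n(u)}\,\Phi(\xi-k(u)).
\]
The bumps have disjoint supports, so $m$ and each of its derivatives are bounded. By
\eqref{pts}, $m$ is supported in $\{\dist(\xi,\Gamma)\le2n\}$. These two facts give
$m\in\MG$.

\medskip\noindent
\textbf{Part 3: The Test Functions.}
Let $f=\phi F_N$ and $g=\phi G_{KN}$. Since $m$ is constant on
$k+[-\frac1{10},\frac1{10}]^n$ for every $k\in\Z^n$, expanding the polynomials gives
\[
T_m(f,g,\dots,g)(x)=\phi(x)^n
\sum_{\substack{N\le k_1<2N\\ |k_2|,\dots,|k_n|<KN}}
m(k)\,r_{k_1}\cdots r_{k_n}\,e(\sigma(k)x).
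\]
As $\dd\ge2$, we have $k_1(u)=u_1$. By this and the choice of $K$, the non-zero terms
are exactly those with $k=k(u)$, $u\in U_N$. Such a term equals
$r_{u_{\dd}}e(u_{\dd}x)$, and therefore
\begin{equation}\label{id}
T_m(f,g,\dots,g)=N^{\dd-1}\phi^nF_N .
\end{equation}
By Lemma \ref{RS}, the right side has $L^p$ quasi-norm $\gtrsim N^{\dd-1/2}$ for each
$0<p\le\infty$, while $\|f\|_q,\|g\|_q\lesssim N^{1/2}$ for each $1\le q\le\infty$.
Thus \eqref{est} would imply $N^{\dd-1/2}\lesssim N^{n/2}$ for all dyadic $N$. This is
false because $\dd>\frac{n+1}{2}$.
\end{proof}

It remains to name an uncountable family of subspaces. As in \cite{Kes}, Vandermonde
determinants provide one.

\begin{prop}\label{Family}
Let $1\le\dd<n$. For real $\tau\ge n$, put $(t_1,\dots,t_n)=(1,2,\dots,n-1,\tau)$ and
\[
\Gamma_\tau=\Big\{\xi\in\R^n:\ \sum_{j=1}^n t_j^{\,i}\,\xi_j=0\ \text{ for }
1\le i\le n-\dd\Big\}.
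\]
These subspaces are $\dd$-dimensional, non-degenerate, and pairwise distinct.
\end{prop}

\begin{proof}
Put $t_{n+1}=0$. Then $\tilde\Gamma_\tau$ is the kernel of the matrix with columns
$(1,t_j,\dots,t_j^{n-\dd})$, $1\le j\le n+1$. Any $n+1-\dd$ of these columns form an
invertible Vandermonde matrix, so $\tilde\Gamma_\tau$ is a graph over any $\dd$
coordinates. If $\Gamma_\tau=\Gamma_{\tau'}$, subtracting the equations with $i=1$
gives $(\tau-\tau')\xi_n=0$ on $\Gamma_\tau$. Non-degeneracy then forces
$\tau=\tau'$.
\end{proof}

Theorem \ref{Main}, applied to each $\Gamma_\tau$, proves Theorem \ref{Kesler}.

\section{Unboundedness for Subspaces with $\dim\Gamma=\frac n2+\frac12$}

\begin{repcrit}
Let $n\ge3$ be odd. The conclusion of Theorem \ref{Main} also holds for every
subspace $\Gamma\not\subset\{\sigma=0\}$ of dimension $\dd=\frac{n+1}{2}$.
\end{repcrit}

In this dimension the output \eqref{id} has size $N^{n/2}$, which is just compatible
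with \eqref{est}. We show that a single test function produces an output of this size
at each of about $\log N$ scales, and then add the scales with random signs. We keep
the polynomials of Lemma \ref{RS} and the points $k(u)$ of \eqref{pts}, whose
construction did not use the inequality $\dd>\frac{n+1}{2}$.

\subsection{The Test Function}

First we move the lattice points off $\Gamma$. Fix $w\in\Z^n$ with
$\dist(w,\Gamma)\ge2n$ and put $a(u)=w+k(u)$, so that
\begin{equation}\label{off}
n\le\dist(a(u),\Gamma)\lesssim1 .
\end{equation}
Enlarge $K$ so that $|a(u)|<KM$ for all $M$ and all $u\in U_M$. For $N\ge16K$, define
$f_N$ and signs $\rho_k$, which depend on $N$, by
\[
f_N(x)=\phi(x)\big(1+e(-Nx)\big)P_N(x)=\phi(x)\sum_{-N\le k<N}\rho_k\,e(kx).
\]
Then $\|f_N\|_q\lesssim\sqrt N$ for $1\le q\le\infty$.

Let $L\le N/2$. By \eqref{rec}, the coefficient string of $P_N$ is a concatenation of
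strings of $\pm P_{2L}$ and $\pm Q_{2L}$. The strings of $P_{2L}$ and $Q_{2L}$ both
begin with that of $P_L$. Since $r_0=1$, it follows that for integers $a,b$
\begin{equation}\label{self}
\rho_{2La+b}=\rho_{2La}\,r_b\qquad(|2La|<N,\ \ 0\le b<L).
\end{equation}

\subsection{Contribution of One Scale}

Fix a real smooth $\psi$ supported in $[0,\frac12]$ and equal to $1$ on
$[\frac18,\frac38]$. For $8\le L\le N/(2K)$, put $M=N/(2KL)$ and
\[
m_L(\xi)=\sum_{u\in U_M}r_{u_{\dd}}\prod_{j=1}^n
\rho_{2La_j(u)}\,\psi\Big(\frac{\xi_j}{L}-2a_j(u)\Big).
\]
This is well defined because $|2La_j(u)|<2LKM=N$. The summands have disjoint supports
contained in $[-N,N]^n$. Together with \eqref{off}, this gives
\begin{equation}\label{whit}
|\partial^\gamma m_L|\lesssim L^{-|\gamma|},\qquad
\operatorname{supp}m_L\subset\{\xi\in[-N,N]^n:\ L\le\dist(\xi,\Gamma)\lesssim L\}.
\end{equation}

\begin{lemma}\label{One}
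There is a bounded interval $I$, independent of $L$ and $N$, such that
\[
\int_I|T_{m_L}(f_N,\dots,f_N)|^{1/n}\,dx\gtrsim\sqrt N .
\]
\end{lemma}

\begin{proof}
Define $h$ by
\[
\hat h(\eta)=\psi(\eta/L)\,\widehat{\phi P_L}(\eta)
=\psi(\eta/L)\sum_{0\le b<L}r_b\,\hat\phi(\eta-b).
\]
By \eqref{self} and the supports of $\psi$ and $\hat\phi$, we have
$\psi(\eta/L-2a)\hat f_N(\eta)=\rho_{2La}\hat h(\eta-2La)$ for every integer $a$ with
$|2La|<N$. The signs $\rho$ therefore cancel, and as in \eqref{id},
\[
T_{m_L}(f_N,\dots,f_N)(x)=M^{\dd-1}e(2L\sigma(w)x)\,h(x)^nF_M(2Lx).
\]
Put $H=L^{-1/2}h$ and $R(x)=M^{-1/2}F_M(2Lx)$. Since $\dd-\frac12=\frac n2$ and
$LM=N/(2K)$,
\begin{equation}\label{norm}
|T_{m_L}(f_N,\dots,f_N)|^{1/n}=\sqrt{N/(2K)}\;|H|\,|R|^{1/n}.
\end{equation}
We have $|R|\le4$. Also, since $|P_L|\le\sqrt{2L}$,
\[
|H(x)|\le\sqrt2\int_\R|\check\psi(y)|\,|\phi(x-y/L)|\,dy\lesssim\frac1{1+|x|}.
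\]
On the other hand, the translates of $\hat H$ by $2L\Z$ have disjoint supports, and
$\psi(\eta/L)=1$ on the support of $\hat\phi(\eta-b)$ for the $\frac L4-1$ integers
$\frac L8<b<\frac{3L}8$. Plancherel's theorem gives
\[
\|HR\|_2^2=\|H\|_2^2\ge\frac1L\Big(\frac L4-1\Big)\|\phi\|_2^2\ge\frac18\|\phi\|_2^2 .
\]
By the uniform decay of $HR$, there is a fixed bounded interval $I$ with
$\int_I|HR|^2\gtrsim1$. As $H$ and $R$ are uniformly bounded,
$|HR|^2\lesssim|H||R|^{1/n}$, and the lemma follows from \eqref{norm}.
\end{proof}

\subsection{Summing the Scales}

\begin{proof}[Proof of Theorem \ref{Crit}]
Let $J=\log_2\frac{N}{8K}$ be the number of dyadic $L$ with $8\le L\le N/(2K)$.
Khintchine's inequality \cite[Appendix C]{Gra} states that
$\mathbb E|\sum_L\epsilon_Lz_L|^q\ge c_q(\sum_L|z_L|^2)^{q/2}$ for $0<q<\infty$,
complex numbers $z_L$, and independent uniform signs $\epsilon_L$, where $c_q>0$
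depends only on $q$. Taking $q=1/n$ and then using H\"older's inequality, we get
\[
\mathbb E\Big|\sum_L\epsilon_Lz_L\Big|^{1/n}\gtrsim J^{\frac1{2n}-1}\sum_L|z_L|^{1/n}.
\]
Apply this to $z_L=T_{m_L}(f_N,\dots,f_N)(x)$ and integrate over $I$. By Lemma
\ref{One}, some choice of signs gives a symbol $\mu_N=\sum_L\epsilon_Lm_L$ with
$\int_I|T_{\mu_N}(f_N,\dots,f_N)|^{1/n}\gtrsim J^{\frac1{2n}}\sqrt N$. H\"older's
inequality on $I$ then yields
\begin{equation}\label{log}
\|T_{\mu_N}(f_N,\dots,f_N)\|_p\gtrsim\sqrt J\,N^{n/2}
\qquad\text{for all }\tfrac1n\le p\le\infty .
\end{equation}
By \eqref{whit}, each point lies in the support of $O(1)$ of the $m_L$. Hence
$\mu_N\in\MG$, with constants $C_\gamma$ independent of $N$.

Finally, we combine the $\mu_N$ into one symbol. Choose $v\in\Gamma$ with
$\max_j|v_j|=1$ and set
\[
m(\xi)=\sum_{N\ge16K}\mu_N\big(N(\xi-Nv)\big),\qquad
f_{N,j}(x)=e(Nv_jx)\,f_N(x/N).
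\]
The term of index $N$ is supported in $Nv+[-1,1]^n$, and the larger cubes
$Nv+[-2,2]^n$ are pairwise disjoint. Dilations and translations along $\Gamma$
preserve the constants $C_\gamma$. Thus $m\in\MG$, and $m$ is supported within
distance $\sqrt n$ of $\Gamma$. Since $\hat f_{N,j}$ is supported in $Nv_j+[-2,2]$,
only one term of $m$ acts on these functions, and a change of variables gives
\[
|T_m(f_{N,1},\dots,f_{N,n})(x)|=|T_{\mu_N}(f_N,\dots,f_N)(x/N)| .
\]
Let $p_j\in[1,\infty]$ and $\frac1p=\sum_j\frac1{p_j}$, so that $p\ge\frac1n$. By
\eqref{log},
\[
\frac{\|T_m(f_{N,1},\dots,f_{N,n})\|_p}{\prod_j\|f_{N,j}\|_{p_j}}
=\frac{\|T_{\mu_N}(f_N,\dots,f_N)\|_p}{\prod_j\|f_N\|_{p_j}}\gtrsim\sqrt J .
\]
The right side tends to infinity with $N$, so \eqref{est} fails.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BT} \'A. B\'enyi and R. H. Torres. Almost orthogonality and a class of
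bounded bilinear pseudodifferential operators. \emph{Math. Res. Lett.}, 11:1--11, 2004.

\bibitem{Gra} L. Grafakos. \emph{Classical Fourier Analysis}. Springer, third
edition, 2014.

\bibitem{GHS} L. Grafakos, D. He, and L. Slav\'ikov\'a. $L^2\times L^2\to L^1$
boundedness criteria. arXiv:1802.09400.

\bibitem{KMT} T. Kato, A. Miyachi, and N. Tomita. Boundedness of multilinear
pseudo-differential operators of $S_{0,0}$-type in $L^2$-based amalgam spaces.
arXiv:1908.11641.

\bibitem{Kes2} R. M. Kesler. Generic multilinear multipliers associated to degenerate
simplexes. arXiv:1609.05946.

\bibitem{Kes} R. M. Kesler. Unboundedness theorems for symbols adapted to large
subspaces. arXiv:1609.05954.

\bibitem{MT} A. Miyachi and N. Tomita. Calder\'on-Vaillancourt-type theorem for
bilinear operators. \emph{Indiana Univ. Math. J.}, 62:1165--1201, 2013.

\bibitem{Mus} C. Muscalu. Some remarks on the $n$-linear Hilbert transform for
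$n\ge4$. arXiv:1209.6391.

\bibitem{MTT} C. Muscalu, T. Tao, and C. Thiele. Multi-linear operators given by
singular multipliers. \emph{J. Amer. Math. Soc.}, 15:469--496, 2002.

\bibitem{THT} OpenAI. An $L^3$ bound for the trilinear Hilbert transform. Preprint,
\texttt{github.com/openai/math}, October 2026.

\bibitem{Rud} W. Rudin. Some theorems on Fourier coefficients. \emph{Proc. Amer. Math.
Soc.}, 10:855--859, 1959.

\bibitem{Sha} H. S. Shapiro. \emph{Extremal problems for polynomials and power series}.
S.M. thesis, Massachusetts Institute of Technology, 1951.

\end{thebibliography}

\end{document}
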